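\documentclass[aps,pre,10pt,twocolumn,amsmath]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Infinite-order collapse of patterns in the presence of quenched disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many pattern-forming systems collapse abruptly when a control parameter crosses a threshold. Simulations indicate that quenched disorder postpones and softens the collapse, but they do not determine the form of the softened transition. Here, we treat analytically the one-dimensional lattice Swift-Hohenberg model with a random quadratic or cubic coefficient. We prove that disorder exceeding a small explicit strength increases the durability of the patterns and makes their final disappearance a transition of infinite order. Near a deterministic threshold $r_c$, the expected mean-square amplitude of the largest stable state is at most $\exp[-a\ln^2(r-r_c)]$. The collapse point of a finite system converges to $r_c$ more slowly than any power of its size. The cross-correlation between the disorder and the pattern, which was proposed as an early indicator, vanishes at $r_c$ to infinite order as well. For a companion model without pattern formation, we prove a matching lower bound, and we show that sufficiently weak disorder leaves the collapse abrupt and makes it occur earlier.
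\end{abstract}

\maketitle

\section{Introduction}
Self-organized patterns appear in fluids, chemical reactions and ecosystems \cite{CH}. When they are sustained by positive feedbacks, they may persist as conditions deteriorate and then disappear in a critical transition \cite{Scheffer}. For homogeneous systems, the bifurcations involved are well documented, particularly in the Swift-Hohenberg model \cite{BK}. Natural systems, however, are heterogeneous, and their collapse may be controlled by a few favorable places.

Yizhaq and Bel \cite{YB} simulated the Swift-Hohenberg model and a dryland vegetation model with quenched disorder. They found that the patterns survive under harsher conditions, that the collapse becomes more gradual, and that the correlation between the disorder and the pattern rises ahead of the collapse. Related numerical results were obtained for other vegetation and population models \cite{Y14,VM,EA}. Studies of the bifurcation structure have mostly addressed prescribed heterogeneities, which are periodic, localized, slowly varying or optimized \cite{Kao,Krause,Hill,FB}.

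More is known about random systems in statistical physics. Disorder rounds first-order equilibrium transitions \cite{IW}, as was proved in low dimensions in \cite{AW}. Rare-region arguments predict essential singularities at smeared transitions \cite{Vojta,Timonin} and at the spinodal of the random-field Ising model \cite{NBT}, whose hysteresis loop can be calculated on a chain \cite{DSS}. The rare-region picture guides our analysis. However, these results do not apply to the collapse of metastable patterns. Such patterns need not minimize the energy, they obey no comparison principle, and they can be exponentially numerous. To our knowledge, neither the increased durability nor the gradual collapse has been proved for a disordered pattern-forming model.

Here, we prove both effects and bound the singularity at the transition. In Sec.~\ref{sec:SH}, we present the results for the Swift-Hohenberg model. In Sec.~\ref{sec:D}, we use the model without pattern formation that was also considered in \cite{YB} to show that our exponent is optimal within the class treated, and that a condition on the disorder strength is needed. In Sec.~\ref{sec:disc}, we discuss the implications and the limits of the results. The main proof is given in the appendix.

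\section{The Swift-Hohenberg model}\label{sec:SH}
We study the model on a lattice, as it was simulated in \cite{YB}:
\begin{equation}\label{model}
\dot u_j=ru_j+b_ju_j^2-c_ju_j^3-(Ku)_j .
\end{equation}
The sites form a ring of length $n$, or the line $\mathbb Z$. The bifurcation parameter $r$ is negative throughout, so $u=0$ is linearly stable. The Swift-Hohenberg coupling is $K=(1+\Delta/h^2)^2$, where $\Delta$ is the second difference and $0<h\le1$. The value used in \cite{YB} is $h=65\pi/1024$.

The proofs allow any real coupling $(Ku)_j=\sum_{|k|\le R}K_ku_{j+k}$ with $K_k=K_{-k}$ whose Fourier symbol has minimum zero. We require $R\ge1$, $K_R\ne0$ and, if $R\geq2$, also $K_{R-1}\ne0$.

One of the two nonlinear coefficients is constant and the other is random. We write
\[
f_j(u)=b_ju^2-c_ju^3=\xi_ju^p+f^0(u),
\]
with $(p,\xi_j)=(2,b_j)$ or $(3,-c_j)$. The $\xi_j$ are independent and identically distributed on a compact interval $X$, with a density between two positive constants. This includes the uniform distribution of width $v$. We assume $c_j\ge c_->0$. Any sequence with values in $X$ is called a \emph{landscape}. The smallest and largest values of $b^2/c$ over $X$ are denoted by $\beta_-$ and $\beta_+$.

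With $A=K-r$, Eq.~\eqref{model} is the gradient flow of
\[
E(u)=\tfrac12\langle u,Au\rangle-\sum_j\left(\tfrac13b_ju_j^3-\tfrac14c_ju_j^4\right).
\]
The Hessian is $L=A-f_j'(u_j)$. A stationary state is called \emph{stable} if $L\ge0$, and its \emph{gap} is the bottom of the spectrum of $L$. Fix $M$ with $c_-M^2>M\max|b|+\sum_k|K_k|$. The box $|u_j|\le M$ is then invariant and contains all bounded stationary states.

On a ring, each trajectory of this analytic gradient flow converges to a stationary state \cite{Absil}. For Lebesgue-almost every initial condition, the limit is stable \cite{Lee}. We use two order parameters. The first, $\Phi_n$, is the value of $n^{-1}\sum_ju_j^2$ in the state reached from independent initial values that are uniform on $[-M,M]$. The second, $\Phi_n^+$, is the supremum of the same quantity over all stable states. Thus, $\Phi_n^+$ bounds the outcome of any history that ends in a stable state.

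Let $\Sigma$ be the set of $r<0$ for which some landscape on $\mathbb Z$ supports a nonzero square-summable stationary state with a positive gap. It is open, by the implicit function theorem. We define
\[
r_c=\inf\Sigma .
\]
Its counterpart $r_n$ on a ring is the infimum of the $r$ for which the given random landscape supports a nonzero stable state.

The thresholds can be estimated through the function
\begin{equation}\label{Lam}
\Lambda(\beta)=\inf_{w\ne0}\frac{1}{\sum w_j^2}\left[\langle w,Kw\rangle-\frac{2\beta}{9}\frac{(\sum w_j^3)^2}{\sum w_j^4}\right],
\end{equation}
where $w$ has finite support. Optimizing $E(sw)$ over $s$ shows that a homogeneous system with $b^2/c=\beta$ has configurations of negative energy for $r>\Lambda(\beta)$. Lemma~\ref{barren} shows that it has no nonzero stationary state for $r<\Lambda(9\beta/8)$. The function $\Lambda$ is concave and nonincreasing, with $\Lambda(0)=0$. It is therefore strictly decreasing wherever it is negative. The Cauchy-Schwarz inequality gives $\Lambda(\beta)\ge-2\beta/9$. We set
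\[
r_b=\Lambda(9\beta_-/8).
\]
Below $r_b$, the worst homogeneous landscape is barren.

\begin{theorem}\label{main}
Let $I\subset(-\infty,r_b)$ be a compact interval. There are constants $a,C>0$ such that the following statements hold for $r\in I$.

(i) If $r\notin\Sigma$, the probability that the ring has a nonzero stable state tends to zero as $n\to\infty$. If $r\in\Sigma$, then $\liminf_n\E\Phi_n>0$. Moreover, $r\in\Sigma$ whenever a finitely supported configuration has negative energy in some landscape.

(ii) Let $\eta$ be the distance from $r$ to the complement of $\Sigma$. Then
\begin{equation}\label{upper}
\E\Phi_n^+\le C\exp\left[-a\ln^2\min(n,1/\eta)\right].
\end{equation}

(iii) If $r_c<r_b$, then $r_n\to r_c$ in probability. For large $n$, with probability at least $1-1/n$,
\begin{equation}\label{fss}
r_n-r_c\ge\exp\left(-C\sqrt{\ln n}\right).
\end{equation}

(iv) Let $y$ be the moving average of $\xi$ over a fixed number of sites. Let $\Gamma_n$ be the supremum, over stable states, of the absolute Pearson correlation between $y$ and the state, taken as zero for constant states. For $r\in\Sigma$,
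\[
\limsup_n\E\Gamma_n\le C\exp(-a\ln^2\eta).
\]
\end{theorem}

We first consider the durability. Part (i) gives $(\Lambda(\beta_+),r_b)\subset\Sigma$. Multiplying the stationary equation by $u$ and summing gives $r_c\ge-\beta_+/4$. Suppose that $\Lambda(\beta_+)<0$, and take a homogeneous reference system with $b^2/c=\beta_0\ge\beta_-$. If $\beta_+>9\beta_0/8$, then
\begin{equation}\label{dur}
r_c\le\Lambda(\beta_+)<\Lambda(9\beta_0/8)\le r_b .
\end{equation}
The disordered system therefore has a positive density of survivors in a range where the reference system has no nonzero stationary state at all. Taking $\beta_0=\beta_-$ shows that $\beta_+>9\beta_-/8$ suffices for $r_c<r_b$.

These conditions are easy to check for the Swift-Hohenberg coupling. Its symbol vanishes at some $q\in(0,\pi/3]$. Take $w_j=\frac12+\cos qj$ on a long interval. The averages of $wKw$, $w^2$, $w^3$ and $w^4$ tend to $\frac14$, $\frac34$, $\frac78$ and $\frac{19}{16}$. Hence
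\[
\Lambda(\beta)\le\tfrac13-\tfrac{98}{513}\beta,
\]
which is negative for $\beta\ge1.75$.

Consider the parameters of \cite{YB}. For disorder in $b$, with $\langle b\rangle=1.8$ and $c=1$ or $1.1$, we obtain $r_c<r_b$ for $v\ge0.11$. The durability strictly exceeds that of the mean system for $v\ge0.22$. For disorder in $c$, with $\langle c\rangle=1.1$ and $b=1.8$, the corresponding widths are $0.13$ and $0.25$. For disorder in $b$ with $v=2$ and $c=1$,
\[
-1.96\le r_c\le-1.16,
\]
whereas the mean system has no nonzero stationary state below $-0.81$.

The disorder can also create bistability. Let $b$ be uniform on $[-v/2,v/2]$. Then $r_b=0$, and the mean system has only the zero state for $r<0$. Take $w_j=\cos(qj+\chi)$ on a long interval, and the landscape $b_j=\frac v2\,{\rm sgn}\,w_j$. For a suitable phase $\chi$, the average of $|w|^3$ is at least $4/3\pi$. A multiple of $w$ has negative energy if $\langle w,Aw\rangle<\frac29(\sum b_jw_j^3)^2/(c\sum w_j^4)$. This gives
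\[
r_c\le-\frac{128\,v^2}{243\pi^2c}<r_b\qquad\text{for every }v>0 .
\]

Our main result concerns the shape of the transition. Suppose that $r_c<r_b$. The density of survivors is positive at values of $r$ arbitrarily close to $r_c$. Since $\eta\le r-r_c$, Eq.~\eqref{upper} gives, as $r\downarrow r_c$,
\begin{equation}\label{law}
\limsup_n\E\Phi_n^+\le C\exp\left[-a\ln^2(r-r_c)\right].
\end{equation}
The order parameter thus vanishes faster than any power of $r-r_c$.

The mechanism is the following. A stable state can usually be made more stable by a small change of the landscape, after which it can be continued to lower $r$. Close to $r_c$, this must be impossible. It becomes impossible only if there are about $\ln(1/\eta)$ exceptional pieces of the landscape in a row, each of which has a probability that is a power of $\eta$. The appendix makes this argument precise without any classification of the stable states.

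The appendix also gives a lower bound. Suppose that a state in the definition of $\Sigma$ has a gap of at least $\gamma\le1/2$, and is small (in the sense defined there) outside $\ell$ consecutive sites. Then
\begin{equation}\label{lower}
\liminf_n\E\Phi_n\ge\exp\left[-C\left(\ell+\ln\tfrac1\gamma\right)\ln\tfrac\ell\gamma\right].
\end{equation}
If $r_c$ is attained at an ordinary saddle-node of a stable localized state, then $\ell$ is bounded and $\gamma$ is of order $(r-r_c)^{1/2}$. In that case, Eq.~\eqref{lower} matches Eq.~\eqref{law}.

Finally, part (iv) concerns the early indicator proposed in \cite{YB}. The cross-correlation may rise as $r$ decreases. In a large system, however, it must fall continuously to zero as the last patches disappear.

\section{The dynamics without pattern formation}\label{sec:D}
The second lattice model in \cite{YB} has only diffusive coupling. After a shift of $r$, it is Eq.~\eqref{model} with $K=-D\Delta$, $D>0$ and $b_j>0$. Theorem~\ref{main} applies to it. Long plateaus in Eq.~\eqref{Lam} give $\Lambda(\beta)=-2\beta/9$, so $r_b=-\beta_-/4$. This model has a comparison principle, which yields a complete alternative.

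\begin{theorem}\label{diff}
(a) Suppose that $r_c<r_b$, as is the case if $\beta_+>9\beta_-/8$. For small $\eta=r-r_c>0$ and all sufficiently large $n$,
\[
e^{-C\ln^2\eta}\le\E\Phi_n^+\le e^{-a\ln^2\eta}.
\]

(b) Suppose that $r_c\ge r_b$. Then $\E\Phi_n^+\to0$ for $r<r_b$, whereas $\Phi_n^+\ge\min_X(b/2c)^2$ for $r_b<r<0$. This case occurs whenever $X$ is short enough, its best endpoint being held fixed.
\end{theorem}

A homogeneous system with $b^2/c=\beta_0>\beta_-$ keeps a stable uniform state down to $-\beta_0/4<r_b$. In case (b), the disorder therefore \emph{reduces} the durability of a large system, and the collapse remains a jump.

\begin{proof}
Let $f_+$ be the nonlinearity at the best endpoint of $X$, so that $f_j(u)\le f_+(u)$ for $u\ge0$. Square-summable stationary states are nonnegative, as is seen by considering a negative minimum. They are therefore subsolutions in the best homogeneous landscape. So is the nonincreasing sequence $\sup_{i\ge j}u_i$, being a supremum of translates.

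Let $r_*<0$ be a limit of points of $\Sigma$, and put $F(u)=r_*u+f_+(u)$. Choose $\rho>0$ so small that $F'<0$ on $[0,\rho]$ and that the nonzero states at nearby $r$ all exceed $\rho$ somewhere. Translating the monotone subsolutions and taking a limit gives a nonincreasing $z$, with $0\le z\le M$ and $z_0\ge\rho\ge z_1$, such that
\begin{equation}\label{sub}
D(\delta_j-\delta_{j+1})+F(z_j)\ge0,\qquad \delta_j=z_{j-1}-z_j .
\end{equation}
For $j\ge1$, this gives $\delta_j\ge az_j$, so $z$ decays exponentially on the right.

The limit $z_\infty$ on the left satisfies $F(z_\infty)\ge0$. If $F\le0$ on $[0,z_\infty]$, then $z$ would be convex and bounded, hence constant, which is impossible. Thus $F$ has two simple positive roots $u_-<u_+$, and $u_-<z_\infty\le u_+$. In particular, $r_*>-\beta_+/4$.

This argument involves only $f_+$, so it also applies along a sequence of intervals $X$ that shrink to the best endpoint. Along such a sequence $r_b\to-\beta_+/4$, and hence eventually $r_c>r_b$. For $r>r_b$, the upper uniform state of the worst landscape is a subsolution in every landscape. Almost every initial condition above it converges to a stable state above it. Together with Theorem~\ref{main}(i), this proves (b).

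The upper bound in (a) follows from Eq.~\eqref{upper}. For the lower bound, take $r_*=r_c$ and put $e_j=z_\infty-z_j$. There is a $j_0\le0$ such that $F(z_j)\ge ae_j$ for $j\le j_0$. At any such site where $D\delta_{j+1}>F(z_j)+\eta\rho/4$, we have $e_{j+1}>(1+a)e_j+a\eta$. Since $e$ is bounded, this can occur at no more than $C\ln(1/\eta)$ consecutive sites. Hence there is a site $j_*\le0$ with $|j_*|\le C\ln(1/\eta)$ and
\[
D\delta_{j_*+1}\le F(z_{j_*})+\eta\rho/4 .
\]
Set $w_j=\max(z_j-\eta^2,0)$ for $j\ge j_*$, and reflect about $j_*-\frac12$. The support of $w$ has at most $C\ln(1/\eta)$ sites.

By Eq.~\eqref{sub}, $D\Delta w_j+F(w_j)$ is nonnegative where $z_j<\rho$, and is at least $-\eta\rho/4-C\eta^2$ elsewhere. Raising $r$ by $\eta$ adds $\eta w_j$. Moving $\xi_j$ by at most $a\eta$ costs at most $\eta w_j/4$. Thus $w$ is a subsolution at $r_c+\eta$ whenever the landscape on its support is within $a\eta$ of the best endpoint. This has probability at least $e^{-C\ln^2\eta}$. Almost every initial condition close to the constant $M$ converges to a stable state lying above all such translates of $w$. This proves the lower bound.
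\end{proof}

\section{Discussion and Summary}\label{sec:disc}
We have shown that the two main effects observed in \cite{YB} are exact properties of the disordered lattice Swift-Hohenberg model. An excess of more than one eighth in the largest value of $b^2/c$ guarantees increased durability in the subcritical regime of Eq.~\eqref{dur}. The last stable patterns then disappear in a transition of infinite order. The law $\exp(-a\ln^2\eta)$, which Theorem~\ref{diff} shows to be attained, has a much heavier tail than the law $\exp(-{\rm const}/\eta)$ estimated for a one-dimensional equilibrium transition in \cite{Timonin}.

The results also qualify the numerical picture. By Eq.~\eqref{fss}, the collapse point of a finite sample is a slowly converging overestimate of $r_c$. A maximum of the cross-correlation does not mark the final collapse of a large system. Theorem~\ref{diff}(b) shows that, without a condition on its strength, disorder need not be beneficial.

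Some questions remain open. Our proofs concern one-dimensional lattices, with constants that depend on $h$, and do not cover the vegetation model. For the Swift-Hohenberg coupling, the matching lower bound is conditional, and we have not shown that $\Sigma$ has no holes between $r_c$ and $\Lambda(\beta_+)$. Theorem~\ref{main} holds whether or not it does. Finally, a particular slow decrease of $r$ obeys our upper bounds, but it may lose its patterns before $r_c$ is reached.

\appendix*
\section{}
We prove Theorem~\ref{main} and Eq.~\eqref{lower}. Throughout, $r\in I$. The positive constants $a$ (small) and $C$ (large) depend only on $I$, the coupling, $M$ and the law of the coefficients, and may change from line to line. We write $\|\cdot\|$ for the $\ell^2$ norm and $\|\cdot\|_B$ for its restriction to a set $B$.

\subsection{Active sites and barren zones}
For $\lambda\le|r|/2$, the reciprocal of the symbol of $A-\lambda$ is analytic and bounded in a fixed strip. Hence $|(A-\lambda)^{-1}_{jk}|\le Ce^{-2\mu|j-k|}$ for some $\mu>0$, with the periodic distance on a ring.

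Suppose that a bounded $\varphi$ solves $((A-\lambda)\varphi)_j=W_j\varphi_j$, where $|W_j|\le C$ everywhere and $|W_j|\le C\rho$ outside a set $\mathcal A$. Put $d_j=\min({\rm dist}(j,\mathcal A),T)$ and $S=\sup_je^{\mu d_j}|\varphi_j|$. The resolvent bound gives $S\le C(\rho S+\sup|\varphi|)$. We fix $\rho$ small and let $T\to\infty$, obtaining
\begin{equation}\label{decay}
|\varphi_j|\le Ce^{-\mu\,{\rm dist}(j,\mathcal A)}\sup|\varphi| .
\end{equation}

A site is \emph{active} in a stationary state if $|u_j|>\rho$. Apply Eq.~\eqref{decay} to $\varphi=u$, with $W_j=f_j(u_j)/u_j$. It shows that a nonzero state has an active site, and that $\sum|u_j|$ is at most $C$ times the number of active sites. Since $|f_j'(u_j)|\le|r|/2$ at inactive sites, every $\varphi$ satisfies
\begin{equation}\label{coer}
\|\varphi\|^2\le C\langle\varphi,L\varphi\rangle+C\sum_{j\ \rm active}\varphi_j^2 .
\end{equation}

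\begin{lemma}\label{barren}
There is an interval $X^\circ\subset X$ of positive length with the following property. If $\xi_j\in X^\circ$ for $|j-i|\le m$, every solution in the box satisfies
\[
u_i(t)^2\le Ce^{-at}\max_{|j-i|\le m}u_j(0)^2+Ce^{-am}.
\]
In particular, stationary states satisfy $|u_i|\le Ce^{-am}$.
\end{lemma}
\begin{proof}
For coefficients with $b^2/c=\beta_-$, completing the square and using Eq.~\eqref{Lam} gives
\[
\langle w,Kw\rangle-b\sum w_j^3+c\sum w_j^4\ge r_b\|w\|^2 .
\]
Take $X^\circ$ close to these coefficients. Then $\langle w,Aw\rangle-\sum w_jf_j(w_j)\ge a\|w\|^2$ for $|w_j|\le M$ and $w$ supported in the zone.

Let $i=0$ and $S_k=\sum_{|j|\le k}u_j^2$, with $S_k=0$ for $k<0$. Taking $w$ to be the restriction of $u$ to $|j|\le k$ gives
\[
\dot S_k\le-aS_k+C(S_{k+R}-S_{k-R}),\qquad 0\le k\le m .
\]
The sum $H=\sum_{k=0}^me^{-\nu k}S_k$ therefore satisfies
\[
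\dot H\le(-a+C\sinh\nu R)H+Cme^{-\nu m}.
\]
Choose $\nu$ small, integrate, and use $u_0^2\le H$.
\end{proof}
In a homogeneous landscape we may let $m\to\infty$, regarding states on a ring as periodic states on $\mathbb Z$. This proves the assertion about $\Lambda(9\beta/8)$ in Sec.~\ref{sec:SH}.

\subsection{Increasing the stability within a block}
Let $B=\{1,\dots,N\}$ and $B^+=\{1-R,\dots,N+R\}$. Since $K_R\neq0$, the stationary equations on $B$ determine $u$ on $B^+$. The values are polynomials in $r$, $\xi=(\xi_1,\dots,\xi_N)$ and the initial data $U=(u_{1-R},\dots,u_R)$. Likewise, a solution of $(L\psi)_j=0$ on $B$ is determined linearly by its initial data $\Psi\in\mathbb R^{2R}$.

For $R<i\le N-R$, we deform the state by
\[
u_i(t)=u_i+t_i\pi_i,\qquad\pi_i=\prod_{|k-i|\le R}u_k^p ,
\]
and we set $t_i=0$ at the other sites. Only the equations on $B$ are affected. Because $\pi_i$ is divisible by $u_k^p$ for $|k-i|\le R$,
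\[
(Au(t))_k-f^0(u_k(t))=u_k^p(\xi_k+Y_k),
\]
where $Y_k$ is a polynomial that vanishes at $t=0$. Thus $u(t)$ is exactly stationary for the coefficients
\[
\xi_k(t)=(\xi_k+Y_k)(1+t_k\pi_k/u_k)^{-p}.
\]
Here $\pi_k/u_k$ is also a polynomial. For $|t|\le a$, we have $|\xi_k(t)-\xi_k|\le C|t|$ and $|u_k(t)-u_k|\le|u_k|/2$. The diagonal term $V_k=-f'_k(u_k)$ of the Hessian becomes
\[
V_k+\sum_it_iD_{ik}+O(|t|^2),
\]
with $D_{ik}$ polynomial in $(r,\xi,U)$. These estimates are uniform, even where $u$ is small.

\begin{lemma}\label{block}
There are $N$, $s$ and a nonzero polynomial $P(\xi)$ with the following property. For every $r\in I$, $\xi\in X^N$ and $U\in[-M,M]^{2R}$, there is a unit vector $t$ such that all solutions $\psi$ satisfy
\[
\sum_{i,k}t_iD_{ik}\psi_k^2\ge a|P(\xi)|^s|U|^s|\Psi|^2 .
\]
\end{lemma}
\begin{proof}
Take solutions $\psi^1,\dots,\psi^{2R}$ with $\sum_\alpha|\Psi^\alpha|^2=1$, and put
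\[
Q_k=\sum_\alpha(\psi_k^\alpha)^2,\qquad Z_i=\sum_kD_{ik}Q_k .
\]
The vectors $Z$ form a compact convex set, namely a linear image of the positive semidefinite matrices of trace one. We take $t$ in the direction of its point nearest to the origin. It then suffices to prove $|Z|\ge a|P(\xi)|^s|U|^s$.

We first show that $Z\ne0$ if $U\ne0$ and $\xi_1,\dots,\xi_N$ are algebraically independent over $\mathbb F$. Here $\mathbb F$ is the countable field generated by the $K_k$ and the nonrandom coefficient. The idea is that a bounded amount of boundary data cannot offset many independent coefficients, as in probabilistic unique continuation on a lattice \cite{DS}.

Let $\mathbb F_j$ be generated over $\mathbb F$ by $r$, $U$, the $\Psi^\alpha$ and $\xi_1,\dots,\xi_{j-1}$. It contains $u_k$ and $\psi_k^\alpha$ for $k<j+R$. Call $j$ \emph{fresh} if $\xi_j$ is transcendental over $\mathbb F_j$. Counting transcendence degrees shows that at most $1+2R+4R^2$ sites are not fresh. For large $N$, there is therefore a run of fresh sites of any prescribed length. In this run,
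\begin{equation}\label{rec}
\begin{aligned}
K_Ru_{j+R}&\in\xi_ju_j^p+\mathbb F_j,\\
K_R\psi^\alpha_{j+R}&\in p\xi_ju_j^{p-1}\psi^\alpha_j+\mathbb F_j .
\end{aligned}
\end{equation}

If $u_j\ne0$, then $u_{j+R}\notin\mathbb F_j$, so $u_{j+R}\ne0$. For $R\ge2$, we also have $u_{j+R+1}\ne0$. If $u_{j+1}\ne0$, this follows in the same way. If $u_{j+1}=0$, it follows from $K_Ru_{j+R+1}+K_{R-1}u_{j+R}\in\mathbb F_j$.

Since $U\ne0$, the state cannot vanish at $2R$ consecutive sites. Since $R$ and $R+1$ are coprime, it has no zeros after the first $2R+R^2$ sites of the run. A nonzero $\psi^\alpha$ also cannot vanish at $2R$ consecutive sites. We can thus choose a fresh site $i$, with $R<i\le N-R$, such that $Q_i\ne0$ and $\pi_i\ne0$.

Along the deformation, for $|k-i|\le R$,
\[
V_k=-p\,\frac{(Au)_k-f^0(u_k)}{u_k}-(f^0)'(u_k).
\]
Differentiating with respect to $u_i$ and using the stationary equation gives
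\[
\frac{Z_i}{\pi_i}\in-pK_R\frac{Q_{i+R}}{u_{i+R}}+p\,\xi_iu_i^{p-2}Q_i+\mathbb F_i .
\]
By Eq.~\eqref{rec}, this is a rational function of $\xi_i$ with coefficients in $\mathbb F_i$. Its leading term at infinity is
\[
(p-p^3)\,u_i^{p-2}Q_i\,\xi_i ,
\]
which is nonzero for $p=2,3$. Since $\xi_i$ is transcendental over $\mathbb F_i$, we conclude that $Z_i\ne0$.

Now consider the set of $\xi$ for which $Z=0$ for some $r$, some $U\ne0$ and some normalized $\Psi^\alpha$. It is semialgebraic, by the Tarski-Seidenberg theorem. It lies in a countable union of algebraic hypersurfaces, so it has empty interior. It is therefore contained in the zero set of one nonzero polynomial $P$.

The {\L}ojasiewicz inequality \cite{BCR} states that if $G_1,G_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $G_2=0$ wherever $G_1=0$, then $|G_2|^s\le C|G_1|$ for some $s,C$. We apply it with $G_1=|Z|$ and $G_2=|P(\xi)||U|$.
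\end{proof}

\subsection{Continuation of an arbitrary stable state}
\begin{lemma}\label{key}
For every sufficiently large integer $g$, there is an event $\Omega_g$ of probability at least $1-e^{-ag^2}$, determined by the landscape at $|j|\le e^{Cg}$, on which the following holds for all $r\in I$ and $n>3e^{Cg}$. If some stable state is active at site $0$, then every $r'$ with $|r'-r|\le e^{-Cg}$ belongs to $\Sigma$.
\end{lemma}
\begin{proof}
Tile the line by disjoint translates of $B^+$. Call a block \emph{good} if $|P(\xi)|\ge e^{-g}$ and all its $\xi_k$ are at least $e^{-g}$ away from the ends of $X$. For a nonzero polynomial on a cube, the volume of $\{|P|\le\epsilon\}$ is at most $C\epsilon^a$ \cite{CW}. A block therefore fails to be good with probability at most $Ce^{-ag}$.

Put $m=\lceil C_1g\rceil$ and $\ell_g=e^{C_2g}$, with $C_1$ chosen below. The event $\Omega_g$ consists of two requirements:

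(1) Each site with $|j|\le\ell_g$ has a good block within distance $g$.

(2) There are sites $j_-<0<j_+$ in that window such that $\xi_j\in X^\circ$ whenever $|j-j_\pm|\le2m$.

By independence, (1) fails with probability at most $C\ell_g(Ce^{-ag})^{ag}$, and (2) with probability at most $2\exp(-\ell_ge^{-Cm}/Cm)$. Choosing $C_2$ large compared with $C_1$ gives the stated probability.

Let $u$ be stable and active at $0$, and let $J=[j_-,j_+]$.

\emph{Opening a gap.} For each active site of $J$, select a good block within distance $g$. The state solves a linear recurrence with bounded coefficients, so $|U|\ge e^{-Cg}$ on each selected block. Lemma~\ref{block} supplies bounded numbers $d_k=\sum_it_iD_{ik}$ with $\sum d_k\psi_k^2\ge\sigma|\Psi|^2$, where $\sigma=e^{-Cg}\le e^{-g}$.

Given any $\varphi$, let $\Psi_B$ be its initial data on the block, and let $\psi$ be the solution with these data. Then $\|\varphi-\psi\|_{B^+}\le C\|L\varphi\|_B$, and so
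\[
\sum_{k\in B}d_k\varphi_k^2\ge\frac\sigma2|\Psi_B|^2-\frac C\sigma\|L\varphi\|_B^2 .
\]
Deform $u$ by $\tau t$ on all selected blocks, with $\tau=a\sigma$. The new coefficients still lie in $X$. Let $u'$ be the new stationary state and $L'$ its Hessian. The second-order remainder on a block is at most $C\tau^2(|\Psi_B|^2+\|L\varphi\|_B^2)$.

Because $L$ is bounded and nonnegative, $\|L\varphi\|^2\le C\langle\varphi,L\varphi\rangle$. Summing over the blocks, with $\tau/\sigma$ small enough, gives
\begin{equation}\label{stiff}
\langle\varphi,L'\varphi\rangle\ge\tfrac12\langle\varphi,L\varphi\rangle+a\sigma^2\sum_B|\Psi_B|^2 .
\end{equation}
Solving the recurrence from a selected block to its active site $j$ gives
\[
\varphi_j^2\le e^{Cg}\Big(|\Psi_B|^2+\sum_{|k-j|\le2g}(L\varphi)_k^2\Big).
\]
When this is summed over the active sites of $J$, each block and each site is used at most $Cg$ times. Equations \eqref{coer} and \eqref{stiff} then yield, for all $\varphi$ supported in $J$,
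\begin{equation}\label{gap}
\langle\varphi,L'\varphi\rangle\ge\gamma\|\varphi\|^2,\qquad\gamma=e^{-C_0g}.
\end{equation}
The constant $C_0$ does not depend on $C_1$ or $C_2$.

\emph{Cutting out the state.} Let $w$ equal $u'$ on $J$ and zero elsewhere on $\mathbb Z$. Extend the deformed landscape arbitrarily outside $J$. By Lemma~\ref{barren}, $|u_j|\le Ce^{-am}$ within distance $m$ of $j_\pm$. Hence the residual satisfies $\|Aw-f(w)\|\le Ce^{-am}$, and the active sites of $u$ in $J$ are at least $m$ away from its ends. We choose $C_1$ so large that all errors of size $Ce^{-am}$ are below $\gamma^3$.

The Hessian $L_w$ at $w$ is a finite-rank perturbation of $A$. If it had spectrum below $\gamma/2$, it would have a normalized eigenvector there. By Eq.~\eqref{decay}, this eigenvector would have norm at most $Ce^{-\mu m}$ outside $J$. Its restriction to $J$ would violate Eq.~\eqref{gap}. Thus $L_w\ge\gamma/2$.

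\emph{Changing the parameter.} Let $|r'-r|\le\gamma^3/\ell_g$. Since $\|w\|\le C\ell_g^{1/2}$, the residual of $w$ at $r'$ is at most $C\gamma^3$. The map
\[
x\mapsto x-L_w^{-1}\left[(K-r')x-f(x)\right]
\]
is then a contraction of the ball of radius $a\gamma$ about $w$ in $\ell^2(\mathbb Z)$. Its fixed point is stationary and has a gap of at least $\gamma/4$. It is nonzero because $|w_0|>\rho/2$. Hence $r'\in\Sigma$.
\end{proof}

\subsection{Survival}
Let $u^*$ be a state as in the definition of $\Sigma$, in a landscape $\xi^*$. Suppose that its gap is at least $\gamma\le1/2$ and that its active sites lie in an interval of $\ell$ sites. Put $m=\lceil C\ln(1/\gamma)\rceil$ and $\delta=(\gamma/\ell)^C$, with $C$ large. Enlarge the interval by $m$, $3m$ and $5m$ on each side, obtaining $J_1\subset J_2\subset J_3$.

Consider the event that $|\xi_j-\xi_j^*|\le\delta$ on $J_1$, that $\xi_j\in X^\circ$ on $J_3\setminus J_1$, and that $|u_j(0)-u_j^*|\le\delta$ on $J_3$. It has probability at least $(a\delta)^{2|J_3|}$.

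By Eq.~\eqref{decay}, $u^*$ is exponentially small outside $J_1$. By Lemma~\ref{barren}, $|u_j(t)|\le C(\delta+e^{-am})$ near the ends of $J_2$ for all $t\ge0$, whatever happens outside $J_3$. Let $w$ be the restriction of $u-u^*$ to $J_2$. The change of landscape contributes $O(\delta)$ to $\dot w_j$ on $J_1$, and $O(w_j^2+u_j^{*2})$ on $J_2\setminus J_1$. Therefore
\[
\frac{d}{dt}\|w\|\le-\gamma\|w\|+C\|w\|^2+C\left(\delta|J_3|^{1/2}+e^{-am}\right).
\]
Our choices make the last term an arbitrarily small multiple of $\gamma^2$. Hence $\|w\|\le a\gamma\le\rho/2$ for all time, and the solution stays above $\rho/2$ in absolute value at each active site of $u^*$. Translation invariance now gives Eq.~\eqref{lower}.

\subsection{Proof of Theorem~\ref{main}}
Let $\theta_n$ be the fraction of sites that are active in at least one stable state. Apply Lemma~\ref{key} with $g=\lfloor a\ln\min(n,1/\eta)\rfloor$. The interval in its conclusion would contain a point outside $\Sigma$. On $\Omega_g$, site $0$ is therefore active in no stable state. It follows that
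\begin{equation}\label{theta}
\E\theta_n\le C\exp\left[-a\ln^2\min(n,1/\eta)\right],
\end{equation}
where bounded values of $g$ are absorbed in $C$. Since $\Phi_n^+\le C\theta_n$, this proves (ii).

If $r\notin\Sigma$, then $\eta=0$, and the probability of a nonzero stable state is at most $n\E\theta_n\to0$. If $r\in\Sigma$, we use Eq.~\eqref{lower}. Now suppose that a finitely supported configuration has negative energy in some landscape. The same is true in all nearby landscapes, and a large ring contains such a stretch with probability tending to one. The minimizer of $E$ on the ring is then nonzero and stable, which forces $r\in\Sigma$. This proves (i).

For (iii), take $I=[-\beta_+/4-1,r_0]$ with $r_c<r_0<r_b$. There are no nonzero stationary states below this interval. With $g=\lceil C\sqrt{\ln n}\,\rceil$, all $n$ translates of $\Omega_g$ occur with probability at least $1-1/n$. Every $r\in I$ that admits a nonzero stable state then satisfies $r-e^{-Cg}\ge r_c$, which gives Eq.~\eqref{fss}. Conversely, fix $r\in\Sigma\cap I$. With probability tending to one, the survival event occurs in one of many disjoint windows, and then $r_n\le r$. Hence $r_n\to r_c$ in probability.

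For (iv), consider a stable state with active fraction $\theta>0$. Its spatial mean of $|u|$ is at most $C\theta$, and its mean of $u^2$ is at least $\rho^2\theta$. For small $\theta$, its variance is thus at least $\rho^2\theta/2$, while its covariance with $y$ is at most $C\theta$ in absolute value. The empirical variance of $y$ converges in probability to a positive constant. With probability tending to one, we therefore have $\Gamma_n\le C\theta_n^{1/2}$, the bound being trivial when $\theta$ is not small. Jensen's inequality and Eq.~\eqref{theta} complete the proof.\qed

\begin{thebibliography}{99}
\bibitem{CH} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{Scheffer} M. Scheffer \emph{et al.}, Nature \textbf{461}, 53 (2009).
\bibitem{BK} J. Burke and E. Knobloch, Phys. Rev. E \textbf{73}, 056211 (2006).
\bibitem{YB} H. Yizhaq and G. Bel, New J. Phys. \textbf{18}, 023004 (2016); arXiv:1601.04330.
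\bibitem{Y14} H. Yizhaq, S. Sela, T. Svoray, S. Assouline, and G. Bel, Water Resour. Res. \textbf{50}, 5743 (2014).
\bibitem{VM} P. Villa Mart\'in, J. A. Bonachela, S. A. Levin, and M. A. Mu\~noz, Proc. Natl. Acad. Sci. USA \textbf{112}, E1828 (2015).
\bibitem{EA} S. Echeverr\'ia-Alar, D. Pinto-Ramos, M. Tlidi, and M. G. Clerc, Phys. Rev. E \textbf{107}, 054219 (2023).
\bibitem{Kao} H.-C. Kao, C. Beaume, and E. Knobloch, Phys. Rev. E \textbf{89}, 012903 (2014).
\bibitem{Krause} A. L. Krause \emph{et al.}, arXiv:2409.13043.
\bibitem{Hill} D. J. Hill, D. J. B. Lloyd, and M. R. Turner, arXiv:2510.02867.
\bibitem{FB} A. Faure Ragani and R. Bastiaansen, arXiv:2606.23012.
\bibitem{IW} Y. Imry and M. Wortis, Phys. Rev. B \textbf{19}, 3580 (1979).
\bibitem{AW} M. Aizenman and J. Wehr, Phys. Rev. Lett. \textbf{62}, 2503 (1989).
\bibitem{Vojta} T. Vojta, J. Phys. A \textbf{39}, R143 (2006).
\bibitem{Timonin} P. N. Timonin, arXiv:cond-mat/0308422.
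\bibitem{NBT} S. K. Nandi, G. Biroli, and G. Tarjus, Phys. Rev. Lett. \textbf{116}, 145701 (2016).
\bibitem{DSS} D. Dhar, P. Shukla, and J. P. Sethna, J. Phys. A \textbf{30}, 5259 (1997).
\bibitem{Absil} P.-A. Absil, R. Mahony, and B. Andrews, SIAM J. Optim. \textbf{16}, 531 (2005). The convergence theorem is due to {\L}ojasiewicz.
\bibitem{Lee} J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, and B. Recht, Math. Program. \textbf{176}, 311 (2019). For a $C^1$ local diffeomorphism, the points converging to linearly unstable fixed points form a null set. We apply this to the time-one map.
\bibitem{DS} J. Ding and C. K. Smart, Invent. Math. \textbf{219}, 467 (2020).
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, Berlin, 1998), Corollary 2.6.7.
\bibitem{CW} A. Carbery and J. Wright, Math. Res. Lett. \textbf{8}, 233 (2001).
\end{thebibliography}
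\end{document}
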